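# A sharp condition for asymptotic normality in spectral analysis for almost periodically correlated time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which combinations of mixing rate, tail behaviour and bandwidth guarantee the asymptotic normality of the lag window spectral density estimator for α-mixing almost periodically correlated time series. The answer is a single integral condition. It is sufficient at all points of the bifrequency square, and for each point we construct a series for which it is also necessary. The theorem covers the whole range $L_n\to\infty$, $L_n/n\to0$, and it allows infinite fourth moments. Consistency of subsampling follows as an application.

## 1. Introduction

A zero-mean real time series $\{X_t:t\in\mathbb Z\}$ is *almost periodically correlated* (APC) if $B(t,\tau)=\mathbb E X_tX_{t+\tau}$ is almost periodic in $t$ for each $\tau$. Stationary and periodically correlated series are special cases. The spectral density of an APC series is a function $P(\nu,\omega)$ on $(0,2\pi]^2$, usually estimated with a lag window of some width $L_n$.

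Lenart [8] proved that this estimator is asymptotically normal and deduced the consistency of subsampling. He assumed $6+3\delta$ moments, a fast polynomial mixing rate, and $L_n=O(n^\kappa)$ with $\kappa<\delta/(4+4\delta)$. Thus $\kappa<1/4$, and the usual choice $\kappa=1/5$ requires more than eighteen moments. Later work on APC series includes other resampling schemes [9] and estimation in the presence of a mean [5].

For stationary mixing series, Rosenblatt [14] obtained normality under summability of cumulants up to order eight. Lee and Subba Rao [7] treat general quadratic forms in non-stationary mixing series. Weak moment assumptions are known to suffice when the series has more structure. For stationary functions of independent innovations, Shao and Wu [15] use more than four moments. Liu and Wu [10] use four moments and summable physical dependence coefficients, and they allow every bandwidth. For linear processes, Bhansali, Giraitis and Kokoszka [1] have results with $2+\delta$ moments. Such structural assumptions neither imply nor follow from α-mixing.

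For partial sums of α-mixing series, the sharp condition is that of Doukhan, Massart and Rio [4]: $\int_0^1 mQ^2<\infty$, where $m$ is the inverse of the mixing rate and $Q$ is the tail quantile function. We show that the corresponding condition for the lag window estimator is
$$
\int_0^1\min\Big\{\frac{m\,(m\wedge L_n)^2Q^4}{L_n},\ \sqrt{\frac n{L_n}}\,(m\wedge L_n)\,Q^2\Big\}\,du\longrightarrow0 .
$$
It is necessary and sufficient for the standard limit theorem to hold throughout the class of series described by $m$ and $Q$. To our knowledge, both directions are new even for stationary series.

Section 2 lists the assumptions. Section 3 contains the limit theorem and its converse, and Section 4 deals with subsampling. Section 5 gives the exact range of bandwidths for polynomial tails and mixing rates. The proofs are collected in the Appendix.

## 2. Definitions and assumptions

Let $\mathcal F_t=\sigma(X_s:s\le t)$. Let $\alpha_X(k)$ be the supremum of $|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|$ over $t\in\mathbb Z$, $A\in\mathcal F_t$ and $A'\in\sigma(X_s:s\ge t+k)$. For a random variable $U$, put $Q_U(u)=\inf\{x\ge0:\mathbb P(|U|>x)\le u\}$.

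Fix a non-increasing sequence $\alpha(k)\to0$ with $\alpha(0)=1$. Fix also a non-increasing right-continuous function $Q:(0,1)\to[0,\infty)$, not identically zero. Define
$$m(u)=\min\{k:\alpha(k)\le u\},$$
so that $m(u)>k$ exactly when $u<\alpha(k)$. Values of $m$ and $Q$ at $0$ are right limits, and integrals without limits are over $(0,1)$. Throughout we assume that
$$\int mQ^2<\infty. \tag{1}$$
This implies $\sum_k\alpha(k)=\int m<\infty$.

**(A1)** *The real series $\{X_t\}$ is zero-mean and APC.*

**(A2)** *$\alpha_X(k)\le\alpha(k)$ for all $k\ge1$, and $Q_{X_t}\le Q$ for all $t$.*

We use Rio's covariance inequality [13, Chapter 1]. If $U$ is $\mathcal F_t$-measurable and $V$ is a function of $\{X_s:s\ge t+k\}$, both real, then
$$
|\operatorname{cov}(U,V)|\le4\int_0^{\alpha(k)}Q_UQ_V,\qquad
\mathbb E|\mathbb E(V|\mathcal F_t)-\mathbb EV|\le4\int_0^{\alpha(k)}Q_V . \tag{2}
$$
Hence $|B(t,\tau)|\le\psi_{|\tau|}:=4\int_0^{\alpha(|\tau|)}Q^2$, and $\sum_{k\ge0}\psi_k=4\int mQ^2<\infty$. We may therefore define
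$$
a(\lambda,\tau)=\lim_{N\to\infty}\frac1N\sum_{t=c+1}^{c+N}B(t,\tau)e^{-i\lambda t},\qquad
P(\nu,\omega)=\frac1{2\pi}\sum_{\tau\in\mathbb Z}a(\nu-\omega,\tau)e^{-i\nu\tau},
$$
and $g_0(\nu)=P(\nu,\nu)$. By almost periodicity, the limit is uniform in $c$. Frequencies are read modulo $2\pi$. Harmonizability is not assumed.

**(B)** *The window $w$ is real, even, Lipschitz on $[-1,1]$ and zero outside this interval, with $w(0)=1$. The positive integers $L_n$ satisfy $L_n\to\infty$ and $L_n/n\to0$.*

Jumps at $\pm1$ are allowed. The truncated, flat-top, Bartlett, Parzen and Tukey windows all qualify. The main assumption is the following.

**(L)** *As $n\to\infty$,*
$$
\ell_n:=\int\min\Big\{L_n^{-1}m\,(m\wedge L_n)^2Q^4,\ \sqrt{n/L_n}\,(m\wedge L_n)\,Q^2\Big\}\longrightarrow0 .
$$

The last two assumptions serve only to control the bias.

**(D1)** *For some $\theta\in(0,1]$, $w=1$ on $[-\theta,\theta]$ and*
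$$\delta_n(\theta):=\sqrt{n/L_n}\int mQ^2\,\mathbf 1\{m>\theta L_n\}\longrightarrow0 .$$

**(D2)** *At the frequency $\lambda$ under consideration, $\sum_{t\in I}\big(B(t,\tau)e^{-i\lambda t}-a(\lambda,\tau)\big)$ is bounded over all $\tau$ and all finite intervals $I\subset\mathbb Z$.*

**Remark 2.1.** By summation of geometric series, (D2) holds at every $\lambda$ for periodically correlated series, and more generally under assumption (A3) of [8].

## 3. Asymptotic distributions

Let $c_n$ and $d_n\to\infty$ be arbitrary integer sequences. We study
$$
\hat G_n^{c,d}(\nu,\omega)=\frac1{2\pi d_n}\sum_{s,t=c_n+1}^{c_n+d_n}w\Big(\frac{s-t}{L_{d_n}}\Big)X_sX_t\,e^{-i\nu s+i\omega t},
$$
and write $\hat G_n$ when $c_n=0$ and $d_n=n$. Put $h_n=\sqrt{n/L_n}$ and $\rho=\int_{-1}^1w^2$. Let $\xi$ be the centred complex Gaussian field with $\overline{\xi(\nu,\omega)}=\xi(\omega,\nu)$ and
$$
\mathbb E\,\xi(\nu_1,\omega_1)\overline{\xi(\nu_2,\omega_2)}
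=\rho\Big(P(\nu_1,\nu_2)\overline{P(\omega_1,\omega_2)}+P(\nu_1,-\omega_2)\overline{P(\omega_1,-\nu_2)}\Big). \tag{3}
$$

**Theorem 3.1.** *Under (A1), (A2), (B) and (L),*
$$
h_{d_n}\big(\hat G_n^{c,d}(\nu,\omega)-\mathbb E\hat G_n^{c,d}(\nu,\omega)\big)\xrightarrow{d}\xi(\nu,\omega),
$$
*jointly for any finite set of points of $(0,2\pi]^2$.*

The estimator may have infinite variance under these assumptions. The converse below needs no regularity of $\alpha$, $Q$ or $L_n$.

**Theorem 3.2.** *Let $\alpha$ and $Q$ satisfy (1), and let $(\nu,\omega)\in(0,2\pi]^2$. There is a series satisfying (A1), (A2) and (D2) at every $\lambda$, with the following property. If $w\ge0$ and $L_n$ satisfy (B), and*
$$h_n\big(\operatorname{Re}\hat G_n(\nu,\omega)-e_n\big)\xrightarrow{d}\operatorname{Re}\xi(\nu,\omega)$$
*for some numbers $e_n\ge\mathbb E\operatorname{Re}\hat G_n(\nu,\omega)$, then (L) holds. For $\nu=\omega=2\pi$ the series is strictly stationary.*

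Thus, for a non-negative window and any given point, *the conclusion of Theorem 3.1 holds for all series satisfying (A1) and (A2) if and only if (L) holds.* The standing assumption (1) is also needed. If $\int Q^2<\infty=\int mQ^2$, the same construction gives a stationary series with $P(2\pi,2\pi)=\infty$; see (15).

**Corollary 3.1.** *(i) Condition (L) holds for every sequence $L_n$ allowed by (B) if and only if*
$$\int m\,(m\wedge L)^2Q^4=o(L)\qquad\text{as }L\to\infty. \tag{4}$$
*In particular, Theorem 3.1 applies to every bandwidth if, for some $p>4$,*
$$\sup_t\|X_t\|_p<\infty,\qquad\sum_k k\,\alpha_X(k)^{1-4/p}<\infty. \tag{5}$$
*(ii) Under (1) alone, for each $\theta>0$ some sequence $L_n$ allowed by (B) satisfies (L) and $\delta_n(\theta)\to0$.*

We next centre the estimator at the spectral density.

**Theorem 3.3.** *(i) Assume (A1), (A2), (B), (L) and (D1). In Theorem 3.1, the expectation may be replaced by $P(\nu,\omega)$ at every point for which (D2) holds at $\lambda=\nu-\omega$.*

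*(ii) Let $\nu=\omega=2\pi$, assume (B) with $0\le w\le1$, and take the series of Theorem 3.2. If $h_n(\hat G_n(\nu,\omega)-P(\nu,\omega))\xrightarrow{d}\xi(\nu,\omega)$, then (L) holds and $\delta_n(4)\to0$.*

**Remark 3.1.** Part (i) contains Theorem 3.2 of [8]. The hypotheses there imply (5) and (D2). They also imply (D1) when $L_n\asymp n^\kappa$, which is how the bandwidth assumption is used in the bias estimate of [8].

By (3),
$$
v_1:=\mathbb E|\xi|^2=\rho\big(g_0(\nu)g_0(\omega)+|P(\nu,-\omega)|^2\big),\qquad
v_2:=\mathbb E\xi^2=\rho\big(P(\nu,\omega)^2+P(\nu,-\nu)P(-\omega,\omega)\big).
$$
The real and imaginary parts of $\xi$ therefore have variances $(v_1\pm\operatorname{Re}v_2)/2$ and covariance $\operatorname{Im}v_2/2$. Formula (3) agrees with Theorem 3.1 of [8]. The matrix printed in Theorem 3.2 of [8] lacks the factor $\rho$ and has a different off-diagonal entry, and it should be replaced by this one.

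**Remark 3.2.** Assumption (D2) cannot simply be omitted from Theorem 3.3. Take independent centred normal variables with variances $2+\sum_{k\ge1}2^{-k}\cos(t/n_k)$. At $n=n_k$, the bias of $2\pi\hat G_n(\nu,\nu)$ is at least $2^{-k}\cos1-O(n_{k-1}/n_k)$. This is much larger than $1/h_{n_k}$ if $n_k$ grows fast enough.

Now assume $g_0(\nu)g_0(\omega)>0$. The magnitude of coherence is $|\gamma|=|P(\nu,\omega)|/\sqrt{g_0(\nu)g_0(\omega)}$. Its estimator is $|\hat\gamma|=|\hat G(\nu,\omega)|/|\hat G(\nu,\nu)\hat G(\omega,\omega)|^{1/2}$, set to zero if the denominator vanishes. We omit the argument $(\nu,\omega)$ where possible.

**Corollary 3.2.** *Assume (A1), (A2), (B), (L), (D1), and (D2) at $0$ and at $\nu-\omega$. Then*
$$h_{d_n}(|\hat G_n^{c,d}|-|P|)\xrightarrow{d}J^P,\qquad h_{d_n}(|\hat\gamma_n^{c,d}|-|\gamma|)\xrightarrow{d}J^\gamma .$$
*If $P=0$, these are the laws of $|\xi|$ and $|\xi|/\sqrt{g_0(\nu)g_0(\omega)}$. If $P\ne0$, they are the normal laws of*
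$$
|P|\operatorname{Re}\frac{\xi}{P}\qquad\text{and}\qquad
|\gamma|\Big(\operatorname{Re}\frac\xi P-\frac{\xi(\nu,\nu)}{2g_0(\nu)}-\frac{\xi(\omega,\omega)}{2g_0(\omega)}\Big).
$$
*The law $J^P$ is always continuous. The law $J^\gamma$ is continuous unless $P\neq0$ and the last variable has variance zero.*

In particular, the determinant condition imposed in [8] for $J^P$ is not needed.

## 4. Subsampling procedure and consistency

We use the overlapping blocks of [8, 11]. Let $\hat G^{t,b}$ be the estimator computed from $X_{t+1},\dots,X_{t+b}$ with bandwidth $L_b$, and set
$$
F_{n,b}^P(x)=\frac1{n-b+1}\sum_{t=0}^{n-b}\mathbf 1\big\{h_b(|\hat G^{t,b}|-|\hat G_n|)\le x\big\}.
$$
Denote its quantile of order $q\in(0,1)$ by $c_{n,b}^P(q)$.

**Theorem 4.1.** *Under the assumptions of Corollary 3.2, let $b\to\infty$, $b/n\to0$ and $h_b/h_n\to0$. Then:*

*(i) $\sup_x|F_{n,b}^P(x)-J^P(x)|\to0$ in probability;*

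*(ii) $\mathbb P\big(h_n(|\hat G_n|-|P|)\le c_{n,b}^P(q)\big)\to q$.*

*The corresponding statements for the magnitude of coherence hold whenever $J^\gamma$ is continuous.*

## 5. Polynomial tails and mixing rates

Let $Q(u)=\Delta u^{-1/p}$ with $p>2$, which covers all series with $\sup_t\|X_t\|_p\le\Delta$. Let $\alpha(k)=\min(1,Ak^{-\beta})$ with $A>0$. Then (1) reads $\beta(1-2/p)>1$. Define
$$
\kappa_1=\frac{4(\beta+p)}{p(\beta+1)}-1,\qquad \kappa_2=\frac p{2\beta(p-2)-p}.
$$
Both numbers are less than one.

**Corollary 5.1.** *Let $L_n\asymp n^\kappa$ with $0<\kappa<1$, and let $0\le w\le1$ satisfy (B).*

*(i) The conclusion of Theorem 3.1 holds for all series satisfying (A1) and (A2) if and only if $\beta(p-4)>2p$ or $\kappa>\kappa_1$.*

*(ii) Suppose that $w=1$ near zero. The limit theorem centred at $P$ holds for all series satisfying (A1), (A2) and (D2) if and only if $\kappa>\max(\kappa_1,\kappa_2)$.*

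For $L_n\asymp n^{1/5}$ and centring at $P$, the requirements compare as follows.

| Moments | Theorem 3.2 of [8] | Corollary 5.1(ii) |
|---|---|---|
| $p>18$ | needs at least $\beta>28$ | $\beta>3p/(p-2)$, a bound below $27/8$ |
| $p=8$ | not covered | $\beta>4$ |
| $p=4$ | not covered | $\beta>14$ |
| $10/3<p<4$ | not covered | $\beta>7p/(3p-10)$ |

## 6. Conclusions and open problems

Condition (L) decides when a mixing rate and a tail bound guarantee the standard normal limit for a non-negative lag window. Its necessity is a statement about the class: an individual series, such as a Gaussian one, may obey the limit theorem although (L) fails.

We have not proved necessity for windows that change sign. For irregular rates, the sufficient and the necessary bias conditions in Theorem 3.3 may differ, since one involves $\delta_n(\theta)$ and the other $\delta_n(4)$. Windows with unbounded support, simultaneous inference at a growing number of points, and the behaviour of subsampling when (L) fails are not treated here.

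## Appendix

Constants $C,c>0$ may depend on $\alpha$, $Q$, $w$ and the fixed frequencies and coefficients. They do not depend on $n$, on the position of a block, or on $K$, $\epsilon$, $\eta$ unless this is indicated. We write $[x]_M=\max(-M,\min(x,M))$.

The first lemma is a special case of Rio's theorem for triangular arrays [12]. We recall a short proof.

**Lemma A.1.** *Let the rows $(U_{n,t})_{t\le N_n}$, $N_n\to\infty$, be real and centred, and satisfy (A2) for a fixed pair obeying (1). If $N_n^{-1}\operatorname{Var}\sum_tU_{n,t}\to\sigma^2\ge0$, then $N_n^{-1/2}\sum_tU_{n,t}\xrightarrow{d}\mathcal N(0,\sigma^2)$.*

*Proof.* Write $N=N_n$. By (2), the variance of $\sum_t(U_{n,t}-[U_{n,t}]_M)$ is at most $8N\int m(Q-M)_+^2$. Passing to subsequences, it therefore suffices to treat uniformly bounded variables.

We have $k\alpha(k)\to0$. Use blocks of length $p=\lfloor\sqrt N\rfloor$ separated by gaps of length $q\to\infty$, where $q=o(p)$ and $p\alpha(q)\to0$. The gaps and the covariances between blocks contribute $o(N)$ to the variance. Replacing the blocks by independent copies changes the characteristic function by $O(p\alpha(q))$.

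Splitting each fourth-order product at its largest gap bounds the fourth moment of a block sum by $C(p^2+p\sum_{k<p}(k+1)^2\alpha(k))=o(p^3)$. Lyapunov's condition follows. ∎

The next lemma is a variant of Rio's Fuk–Nagaev inequality [13, Chapter 6], proved by martingale approximation in the spirit of Dedecker and Merlevède [3]. We need random coefficients. Put
$$
\pi_N(x)=\Big(\frac N{x^2}\Big)^3+\frac Nx\int Q\,\mathbf 1\{(m\wedge N)Q>x\}.
$$
This is non-decreasing in $N$. Its second term is at most $Nx^{-2}\int mQ^2\mathbf 1\{mQ>x\}$, so for fixed $y>0$,
$$\pi_N(y\sqrt N)\to y^{-6}\qquad(N\to\infty). \tag{6}$$

**Lemma A.2.** *Assume (A2) and $\mathbb EX_t=0$. Let $\phi_t$ be complex $\mathcal F_k$-measurable variables with $|\phi_t|\le1$. Then, for all $x>0$,*
$$
\mathbb P\Big(\max_J\Big|\sum_{t\in J}\phi_tX_t\Big|>Cx\Big)\le C\pi_N(x),
$$
*where $J$ runs over the subintervals of $\{k+1,\dots,k+N\}$.*

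*Proof.* We may take $k=0$, real coefficients, and intervals starting at $1$. Let $v$ be the Lebesgue measure of $\{(m\wedge N)Q>x\}$, and put $\varepsilon=Nx^{-1}\int_0^vQ$. If $v=1$, Markov's inequality suffices. Otherwise set $M=Q(v)$ and $q=m(v)\wedge N$. Right continuity gives $qM\le x$.

Let $Y_t=[X_t]_M-\mathbb E[X_t]_M$. Then $\sum_{t\le N}\mathbb E|X_t-Y_t|\le2x\varepsilon$, so we may replace $X_t$ by $Y_t$. Cut $\{1,\dots,N\}$ into blocks $J_1,J_2,\dots$ of length $q$, the last possibly shorter. Any part of one block contributes at most $2x$. This settles the case $q=N$.

If $q<N$, then $\alpha(q)\le v$, and it remains to bound the partial sums of $Z_i=\sum_{t\in J_i}\phi_tY_t$, $i\ge2$. Write $\mathbb E_i=\mathbb E(\cdot|\mathcal F_{iq})$. By (2),
$$\sum_{i\ge2}\mathbb E|\mathbb E_{i-2}Z_i|\le4x\varepsilon .$$
So we may replace $Z_i$ by $Z_i-\mathbb E_{i-2}Z_i$. For each parity of $i$, these are the increments of a martingale $\mathcal M$, and they are bounded by $4x$. The total predictable variation of $\mathcal M$ is at most $C_1N+V$, where
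$$
V=\sum_{i\ge2}\sum_{s,t\in J_i}|\mathbb E_{i-2}Y_sY_t-\mathbb EY_sY_t|,\qquad
\mathbb EV\le CNqM^2v\le Cx^2\varepsilon,
$$
again by (2).

Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $|\mathcal M-\mathcal M_{\sigma_j}|>x$. Optional stopping gives
$$x^2\,\mathbb P(\sigma_{j+1}<\infty)\le C_1N\,\mathbb P(\sigma_j<\infty)+\mathbb EV .$$
If $C_1N\le x^2$, three iterations yield
$$\mathbb P(\max|\mathcal M|>11x)\le\mathbb P(\sigma_3<\infty)\le(C_1N/x^2)^3+C\varepsilon .$$
If $C_1N>x^2$, the assertion is trivial. ∎

Until the end of the proof of Theorem 3.1, we assume (A1), (A2) and (B), and write
$$d=d_n,\quad L=L_d,\quad h=h_d,\quad \ell=\ell_d,\quad \mathcal I=\{c_n+1,\dots,c_n+d\}.$$
We take $n$ so large that $2\le L\le d$. Let $\tilde X$ be the centred Gaussian series with the covariance of $X$. A tilde marks a statistic computed from $\tilde X$.

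**Lemma A.3.** *The quantity $h^2\operatorname{cov}(\tilde G_n^{c,d}(\nu_1,\omega_1),\tilde G_n^{c,d}(\nu_2,\omega_2))$ converges to the right side of (3).*

*Proof.* The Gaussian product formula gives two terms. The first, multiplied by $(2\pi)^2$, is
$$
\sum_{\tau,\sigma}e^{-i\nu_1\tau+i\omega_1\sigma}\,\frac1{dL}\sum_{s,t}
w\Big(\frac{s-t+\tau-\sigma}L\Big)w\Big(\frac{s-t}L\Big)f_\tau(s)\overline{f'_\sigma(t)} .
$$
Here $f_\tau(s)=B(s,\tau)e^{-i(\nu_1-\nu_2)s}$ and $f'_\sigma(t)=B(t,\sigma)e^{-i(\omega_1-\omega_2)t}$, and the inner sum requires $s,t,s+\tau,t+\sigma\in\mathcal I$.

The $(\tau,\sigma)$ summand is bounded by $C\psi_{|\tau|}\psi_{|\sigma|}$, so we may pass to the limit termwise. Fix $\tau$ and $\sigma$. Since $w$ has bounded variation, the normalized inner sum equals
$$
\frac1d\sum_{t\in\mathcal I}\overline{f'_\sigma(t)}\ \frac1L\sum_{|j|\le L}w^2(j/L)f_\tau(t+j)+O(1/L+L/d).
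$$
Approximating $w^2$ by step functions shows that the average over $j$ tends to $\rho\,a(\nu_1-\nu_2,\tau)$, uniformly in $t$. The whole expression therefore tends to $\rho\,a(\nu_1-\nu_2,\tau)\overline{a(\omega_1-\omega_2,\sigma)}$. This gives the first term of (3). The second follows on replacing $(\nu_2,\omega_2)$ by $(-\omega_2,-\nu_2)$. ∎

By the Cramér–Wold device, it suffices to study
$$T=\sum_{s,t\in\mathcal I}w\Big(\frac{s-t}L\Big)k(s,t)X_sX_t,\qquad k(s,t)=\operatorname{Re}\sum_rz_re^{-i\nu_rs+i\omega_rt},$$
where the last sum is finite and $z_r\in\mathbb C$. By Lemma A.3, $\operatorname{Var}\tilde T/(dL)$ tends to the required limiting variance, which we call $\sigma^2$.

Cut $\mathcal I$ into $\lceil h^2\rceil$ consecutive blocks $I_j$ of length $L$, the last possibly shorter. Let $I_j^+=I_{j-1}\cup I_j\cup I_{j+1}$, with missing blocks taken to be empty. Then
$$
\frac T{\sqrt{dL}}=\frac1h\sum_jW_j,\qquad
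W_j=\frac1L\sum_{t\in I_j}\sum_{s\in I_j^+}w\Big(\frac{s-t}L\Big)k(s,t)X_sX_t .
$$
For $y\ge0$ let $\Phi(y)=hy^2/(h+y)$. This function is convex and increasing, with
$$\Phi(y)\ge\tfrac12\min(y^2,hy),\qquad\Phi'(y)\le\min(2y,h).$$

**Lemma A.4.** *For every $K\ge1$:*

*(i) $\max_j\mathbb E\,\Phi\big((|W_j|-K)_+\big)\le C(K^{-1}+\ell)$;*

*(ii) $\max_{|i-j|\le3}\big|\operatorname{cov}([W_i]_K,[W_j]_K)-\operatorname{cov}([\tilde W_i]_K,[\tilde W_j]_K)\big|\to0$.*

*Proof.* For $0<\epsilon\le1/2$, put
$$r_\epsilon(x)=w(1)\,\epsilon^{-1}(|x|-1+\epsilon)_+\mathbf 1\{|x|\le1\}.$$
Write $W_j=W_j'+W_j''$, where the two terms use the windows $w-r_\epsilon$ and $r_\epsilon$.

The function $w-r_\epsilon$ is Lipschitz on $\mathbb R$ and vanishes outside $[-1,1]$. Its Fourier series on $[-2,2]$ thus converges absolutely. Since $|s-t|<2L$ in $W_j$, we obtain
$$W_j'=\frac1L\sum_lb_lS_{j,l}S_{j,l}',\qquad\sum_l|b_l|<\infty. \tag{7}$$
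The $b_l$ depend on $\epsilon$, but not on $n$ or $j$. The variables $S_{j,l}$ and $S'_{j,l}$ are sums $\sum\phi_tX_t$ over $I_j^+$ and $I_j$, with deterministic coefficients of modulus one.

In $W_j''$, call the later of the two time indices $t$, and cut its range into boundedly many intervals $J$ of length at most $L/2$. Then $LW_j''$ is a linear combination of boundedly many sums $\sum_{t\in J}e^{i\omega t}U_tX_t$. Each $U_t$ is a sum of $r_\epsilon((t-s)/L)e^{i\nu s}X_s$ over at most $N_\epsilon=\lceil\epsilon L\rceil$ consecutive indices $s<t-L/2$. Hence $U_t$ is measurable with respect to the past of $J$.

By Abel summation, $|U_t|\le C\Omega$, where $\Omega$ is the maximum of $|\sum e^{i\nu s}X_s|$ over subintervals of $I_j^+$ of length at most $N_\epsilon$. Cutting $I_j^+$ into $O(1/\epsilon)$ pieces and using Lemma A.2, we get $\mathbb P(\max_t|U_t|>Cx)\le C\epsilon^{-1}\pi_{N_\epsilon}(x)$. Now apply Lemma A.2 on $J$, with $\phi_t=e^{i\omega t}U_t\mathbf 1\{|U_t|\le Cx\}/(Cx)$. This gives
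$$\mathbb P(L|W_j''|>Cxx')\le C\epsilon^{-1}\pi_{N_\epsilon}(x)+C\pi_L(x'),\qquad x,x'>0. \tag{8}$$

(i) Take $\epsilon=1/2$. By (7), (8) and Lemma A.2, $|W_j|$ is bounded by a countable convex combination of non-negative variables $V$ that satisfy $\mathbb P(LV>Cx^2)\le C\pi_L(x)$ for all $x$, with a common constant. By Jensen's inequality it suffices to treat one such $V$. With $R=(m\wedge L)Q$,
$$\mathbb P(V>y)\le Cy^{-3}+C\sqrt{L/y}\int Q\,\mathbf 1\{y<CR^2/L\}.$$
Multiply by $\min(2y,h)$ and integrate over $y>K$. Since $\int_0^Y\min(y,h)y^{-1/2}dy\le2\sqrt Y\min(Y,h)$, we get
$$\mathbb E\,\Phi((V-K)_+)\le\frac CK+C\int QR\min(R^2/L,h)\le\frac CK+C\ell .$$

(ii) Take $x=\epsilon^{-1/4}\sqrt{N_\epsilon}$ and $x'=\epsilon^{-1/8}\sqrt L$ in (8). By (6),
$$\limsup_n\max_j\mathbb P(|W_j''|>C\epsilon^{1/8})\le C\epsilon^{1/2}.$$
The covariance matrix of $\tilde X$ has operator norm at most $2\sum_k\psi_k$. Consequently, for any finite real array $(A_{st})$,
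$$\operatorname{Var}\sum_{s,t}A_{st}\tilde X_s\tilde X_t\le C\sum_{s,t}A_{st}^2 . \tag{9}$$
Also $|\mathbb E\tilde W_j''|\le C\sum_{k>L/2}\psi_k$. Thus $\max_j\mathbb E(\tilde W_j'')^2\le C\epsilon+o(1)$.

For fixed $\epsilon$, we have $\mathbb E|S_{j,l}S_{j,l}'|\le CL$. The tail of the series (7) is therefore uniformly small in $L^1$, for both $X$ and $\tilde X$.

Take any $i=i_n$ and $j=j_n$ with $|i-j|\le3$. Consider finitely many of the linear sums in (7) for these two blocks, divided by $\sqrt L$. Their real and imaginary parts have the same bounded covariance matrix under $X$ and under $\tilde X$. Along any subsequence on which this matrix converges, Lemma A.1 shows that they have the same normal limit.

Let first the number of retained terms tend to infinity, and then $\epsilon\to0$. We obtain $\mathbb EF(W_i,W_j)-\mathbb EF(\tilde W_i,\tilde W_j)\to0$ for every bounded Lipschitz $F$, which proves (ii). ∎

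**Lemma A.5.** *Let $\Delta_j=W_j-[W_j]_K$ and $\zeta=K^{-1}+\ell$. Then*
$$\mathbb E\Big|\frac1h\sum_j(\Delta_j-\mathbb E\Delta_j)\Big|\le C(\zeta+\sqrt\zeta).$$

*Proof.* Let $y=m(m\wedge L)Q^2/(hL)$, and let $v$ be the measure of $\{y>1\}$. Then
$$\ell=h\int_0^v(m\wedge L)Q^2+\frac1L\int_v^1m(m\wedge L)^2Q^4 . \tag{10}$$
By the Cauchy–Schwarz inequality, $|\Delta_j|\le|W_j|\le C_2\sum_{t\in I_j^+}X_t^2$. We truncate $\Delta_j$ in one of two ways.

*Case 1: $v\ge\alpha(L)$.* Set $v'=\alpha(L)$, $q=4$ and $\Delta_j'=[\Delta_j]_h$.

*Case 2: $v<\alpha(L)$.* Set $v'=v$, $M=Q(v)$ and $q=3+\lceil m(v)/L\rceil$. Let $\Delta_j'=[\Delta_j]_{A_j}$, where $A_j=C_2\sum_{t\in I_j^+}(X_t^2\wedge M^2)$. Here $m(v)>L$ and $y(v)\le1$, so $qLM^2\le5h$. Moreover, $\mathbb E|\Delta_j-\Delta_j'|\le CL\int_0^vQ^2$.

In both cases, (10) and Lemma A.4(i) give
$$
q|\Delta_j'|\le Ch,\qquad\alpha((q-3)L)\le v',\qquad hL\int_0^{v'}Q^2\le\ell, \tag{11}
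$$
$$
\mathbb E(\Delta_j')^2+h\,\mathbb E|\Delta_j-\Delta_j'|\le C\zeta . \tag{12}
$$

We shall use the subadditivity of $U\mapsto\int_0^uQ_U$. It holds because this integral is the supremum of $\mathbb E|U|\chi$ over variables $0\le\chi\le1$ with $\mathbb E\chi\le u$.

Put $R_j=\mathbb E(\Delta_j'\mid\Delta_i',\,i\le j-q)-\mathbb E\Delta_j'$. For $k\ge4$, the intervals $I_j^+$ and $I_{j+k}^+$ are more than $(k-3)L$ apart. Hence (2) and (11) yield
$$\mathbb E|R_j|\le4\int_0^{v'}Q_{\Delta_j'}\le CL\int_0^{v'}Q^2\le C\ell/h . \tag{13}$$
The variables $D_j=\Delta_j'-\mathbb E\Delta_j'-R_j$ are orthogonal at lags $q$ and greater. At any lag, (11) and (13) give
$$|\mathbb ED_iD_j-\operatorname{cov}(\Delta_i',\Delta_j')|\le C\ell/q .$$

For $|i-j|\le3$ the covariance is at most $C\zeta$ in absolute value, by (12). Lags $4\le k<q$ occur only in Case 2. There $(\Delta_j')^2\le CL\sum_{t\in I_j^+}(|X_t|\wedge M)^4$. By (2), subadditivity, (10) and (11),
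$$
\begin{aligned}
\sum_{4\le k<q}|\operatorname{cov}(\Delta_j',\Delta_{j+k}')|
&\le CL^2\sum_{k=1}^{q-4}\int_0^{\alpha(kL)}(Q\wedge M)^4\\
&\le CL^2qM^4v+CL\int_v^{\alpha(L)}mQ^4\le C\ell .
\end{aligned}
$$
Therefore $\mathbb E(\sum_jD_j)^2\le Ch^2\zeta$. By (12) and (13), the difference between $\sum_j(\Delta_j-\mathbb E\Delta_j)$ and $\sum_jD_j$ has $L^1$ norm at most $Ch\zeta$. ∎

**Proof of Theorem 3.1.** Fix $K\ge1$, and let $s_{n,K}^2=h^{-2}\operatorname{Var}\sum_j[W_j]_K$. The pairs with $|i-j|\ge4$ contribute at most $CK^2\sum_{k\ge1}\alpha(kL)$, which tends to zero. In the remaining pairs we may replace $W$ by $\tilde W$, by Lemma A.4(ii).

The Gaussian quadratic forms $\tilde W_j$ have bounded means and, by (9), bounded variances. They therefore have bounded fourth moments, so $\|\tilde W_j-[\tilde W_j]_K\|_2\le C/K$. The Gaussian product formula also gives
$$h^{-2}\sum_{|i-j|\ge4}|\operatorname{cov}(\tilde W_i,\tilde W_j)|\le C\Big(\sum_{k>L}\psi_k\Big)^2\to0 .$$
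Together with Lemma A.3, these facts show that $\limsup_n|s_{n,K}^2-\sigma^2|\le C/K$.

The array $[W_j]_K$ is bounded, and its mixing coefficient at lag $k\ge4$ is at most $\alpha(k-3)$. After centring, Lemma A.1 applies to it along every subsequence on which $s_{n,K}^2$ converges. Lemma A.5 and (L) now give, for each real $x$,
$$\limsup_n\Big|\mathbb Ee^{ix(T-\mathbb ET)/\sqrt{dL}}-e^{-x^2\sigma^2/2}\Big|\le C(|x|+x^2)K^{-1/2}.$$
Let $K\to\infty$. ∎

**Proof of Theorem 3.2.** If $m$ is bounded, replace $\alpha(k)$ by $0$ for $k\ge1$. This shrinks the class and changes $\ell_n$ by at most a bounded factor. We may thus assume that $m$ is unbounded or that $m\equiv1$. Write $L=L_n$, $h=h_n$ and $y=m(m\wedge L)Q^2/\sqrt{nL}$, so that
$$\ell_n=n\int\frac{\min(y^2,y)}m . \tag{14}$$

The example is a discrete version of Matheron's dead leaves model; see [2]. We compute expectations of sums over Poisson points by the Mecke formula [6, Chapter 4]. We also use the Poincaré inequality [6, Chapter 18]: a square-integrable function $F$ of a Poisson process $\Pi$ with intensity $\mu$ satisfies
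$$\operatorname{Var}F(\Pi)\le\int\mathbb E\big(F(\Pi\cup\{z\})-F(\Pi)\big)^2\mu(dz).$$

*Step 1: construction.* Let $\Pi$ be a Poisson process on $\mathbb Z\times(0,1)$ whose intensity is counting measure times $du/m(u)$. We call $z=(s,u)$ a *leaf* of *level* $u_z=u$. It covers $I_z=\{s,\dots,s+m(u)-1\}$. Give the leaves independent marks $\varepsilon_z$, equal to $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$.

Let $z(t)$ be the leaf of smallest level that covers $t$, and put $Y_t=\varepsilon_{z(t)}Q(u_{z(t)})$. If no leaf covers $t$, put $Y_t=0$. The series $Y$ is strictly stationary and centred. The levels of the leaves covering $t$ form a Poisson process of rate one. Hence $\mathbb P(|Y_t|>Q(u))\le u$, that is, $Q_{Y_t}\le Q$.

Let $E$ be the event that no leaf covers both $0$ and $k$. Then $\mathbb P(E^c)\le\int(1-k/m)_+\le\alpha(k)$. Events $A\in\sigma(Y_t:t\le0)$ and $A'\in\sigma(Y_t:t\ge k)$ are independent given $E$. Therefore
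$$|\operatorname{cov}(\mathbf 1_A,\mathbf 1_{A'})|=\big|\mathbb E\,\mathbf 1_{E^c}(\mathbf 1_A-\mathbb P(A|E))(\mathbf 1_{A'}-\mathbb P(A'))\big|\le\alpha(k).$$

The probability that no leaf of level below $u$ covers $0$ or $\tau$ is
$$p_u(\tau)=\exp\Big(-\int_0^u\big(1+\min(|\tau|/m,1)\big)\Big)\in[e^{-2u},1].$$
Put $b_u(\tau)=(1-|\tau|/m(u))_+\,p_u(\tau)$, which is non-increasing in $|\tau|$. Decomposing according to the level of the common leaf gives
$$\mathbb EY_0Y_\tau=\frac12\int Q^2(u)b_u(\tau)\,du,\qquad e^{-2}m(u)\le\sum_\tau b_u(\tau)\le m(u). \tag{15}$$

Finally, set $X_t=f(t)Y_t$, where $f(t)=(\cos\nu t+\cos\omega t)/2$. This series satisfies (A1), (A2) and (D2). It equals $Y$ if $\nu=\omega=2\pi$. We have
$$T:=2\pi n\operatorname{Re}\hat G_n(\nu,\omega)=\sum_{s,t=1}^nA_{st}Y_sY_t,\qquad A_{st}=w\Big(\frac{s-t}L\Big)f(s)f(t)\cos(\nu s-\omega t).$$
Write $A(V,V')=\sum_{s\in V,\,t\in V'}A_{st}$ and $\bar e_n=2\pi ne_n\ge\mathbb ET$. By hypothesis, $(T-\bar e_n)/\sqrt{nL}$ converges to $\mathcal N(0,\sigma^2)$, with $\sigma^2$ determined by (3).

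*Step 2: positivity.* There are $c,\eta_0>0$ such that, for large $n$ and all $u\le\eta_0$:

(a) if $m(u)\le n/2$, then at least $cn$ intervals $I\subset[1,n]$ of length $m(u)$ satisfy $A(I,I)\ge c\,m(u)(m(u)\wedge L)$;

(b) $\sum_{s,t=1}^nA_{st}b_u(s-t)\ge cn\,(m(u)\wedge L)$.

Suppose first that $m\equiv1$. The sequence $A_{tt}$ is a trigonometric polynomial bounded by $1$, with mean value at least $1/16$. Both claims follow.

Suppose now that $m$ is unbounded. The trigonometric polynomial $f(s)f(t)\cos(\nu s-\omega t)$ has constant term $c_f\ge1/16$, and each of its other terms oscillates in $s$ or in $t$. Let $b\ge0$ be non-increasing in $|\tau|$, with $b(0)\le1$. Abel summation in the oscillating variable gives
$$\sum_{s,t\in I}A_{st}b(s-t)=c_f\sum_{s,t\in I}w\Big(\frac{s-t}L\Big)b(s-t)+O(|I|),$$
uniformly in $b$ and in the interval $I$. Take $b\equiv1$ for (a), and $b=b_u$, $I=[1,n]$ for (b). Since $w\ge0$ and $w\ge1/2$ near zero, the main term is at least $c|I|(m(u)\wedge L)$. It dominates the error once $m(\eta_0)$ and $L$ are large.

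*Step 3: reduction to the diagonal.* Write $T=D+O$, where $D$ collects the terms with $z(s)=z(t)$. Then $\mathbb ED=\mathbb ET$. We claim that
$$(D-\bar e_n)/\sqrt{nL}\to0\quad\text{in probability}. \tag{16}$$

Fix $\eta\in(0,1)$. A superscript $\eta$ means that all leaves of level at most $\eta$ have been deleted. The series $fY^\eta$ is bounded and finitely dependent. Theorem 3.1 therefore gives $(T^\eta-\mathbb ET^\eta)/\sqrt{nL}\xrightarrow{d}\mathcal N(0,\sigma_\eta^2)$.

In (15), deletion restricts the integral to $u>\eta$ and replaces $p_u$ by $p_u/p_\eta$, which differs from $p_u$ by at most $2\eta$. So the covariance sequence changes in $\ell^1$ by at most $Cr(\eta)$, where $r(\eta)=\eta+\int_0^\eta mQ^2$. Hence $\sigma_\eta\to\sigma$ as $\eta\to0$.

Given $\Pi$, the difference $O-O^\eta$ is a linear combination of the orthogonal variables $\varepsilon_z\varepsilon_{z'}$, indexed by pairs of distinct leaves. The coefficient of a pair is at most $CQ(u_z)Q(u_{z'})N_{zz'}$ in absolute value. Here $N_{zz'}$ counts the points $(s,t)\in(I_z\times I_{z'})\cap[1,n]^2$ with $|s-t|\le L$.

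The coefficient vanishes unless one of the two leaves has level at most $\eta$ or meets a leaf of such a level. For a given leaf of level above $\eta$, the latter event has probability at most $2\eta$. For fixed levels $u,u'$ we have $N_{zz'}\le m(u)m(u')$, and the sum of $N_{zz'}$ over all positions is at most $n(2L+1)m(u)m(u')$. The Mecke formula and (1) give
$$\mathbb E(O-O^\eta)^2\le CnL\,r(\eta).$$

Split $D=D_{\le\eta}+D_{>\eta}$ according to the level of the common leaf. The non-zero terms of $D_{>\eta}$ and of $D^\eta$ are bounded by $CQ(\eta)^2$ and have $|s-t|<m(\eta)$. Adding a marked leaf $z$ therefore changes either sum by at most $C_\eta|I_z\cap[1,n]|$. The sum of $|I_z\cap[1,n]|^2$ over all positions at level $u$ is at most $nm(u)^2$. By the Poincaré inequality,
$$\operatorname{Var}D_{>\eta}+\operatorname{Var}D^\eta\le C_\eta n\int m=o(nL).$$

It follows that
$$T-\bar e_n=(D_{\le\eta}+\mathbb ED_{>\eta}-\bar e_n)+(T^\eta-\mathbb ET^\eta)+R,\qquad\limsup_n\frac{\mathbb ER^2}{nL}\le Cr(\eta).$$
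The first bracket depends only on the leaves of level at most $\eta$, so the two brackets are independent. The first also differs from $D-\bar e_n$ by $o(\sqrt{nL})$ in $L^2$. If $\varphi_n$ is the characteristic function of the variable in (16), then
$$\limsup_n\big|e^{-x^2\sigma^2/2}-\varphi_n(x)e^{-x^2\sigma_\eta^2/2}\big|\le C|x|\sqrt{r(\eta)}.$$
Letting $\eta\to0$ gives $\varphi_n(x)\to1$, which proves (16).

*Step 4: fluctuations.* We show that
$$\mu_n:=n\int\frac{\min(y^2,1)}m\to0 . \tag{17}$$
Let $V_z=\{t\in[1,n]:z(t)=z\}$ and $x_z=Q(u_z)^2A(V_z,V_z)/\sqrt{nL}$. Then $D/\sqrt{nL}=\sum_z\varepsilon_z^2x_z$.

Take an independent copy $(\varepsilon_z')$ of the marks. By (16), $\sum_z(\varepsilon_z^2-\varepsilon_z'^2)x_z\to0$ in probability. Given $\Pi$, this sum has second moment $\frac12\sum_zx_z^2$ and fourth moment at most $C(\sum_zx_z^2)^2$. The conditional Paley–Zygmund inequality shows that $\sum_zx_z^2\to0$ in probability.

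Call a leaf *good* if $u_z\le\eta_0$, $m(u_z)\le n/2$, and $I_z$ is one of the intervals in (a). Let $H$ be the sum of $\min(y(u_z)^2,1)$ over the good leaves, and put $\mu=\mathbb EH$. Let $H'$ be the same sum restricted to the leaves with $V_z=I_z$. By (a), $H'\le C\sum_zx_z^2$.

A given leaf meets no leaf of smaller level with probability at least $e^{-2}$. Thus $\mathbb EH'\ge e^{-2}\mu$, while $\mathbb EH'^2\le\mathbb EH^2\le\mu+\mu^2$. The Paley–Zygmund inequality gives
$$\mathbb P(H'\ge e^{-2}\mu/2)\ge c\mu/(1+\mu),$$
so $\mu\to0$.

The part of $\mu_n$ with $u\le\eta_0$ and $m\le n/2$ is at most $C\mu$. The part with $u>\eta_0$ is $O(1/L)$. The part with $m>n/2$ is at most $2\alpha(\lfloor n/2\rfloor)$. This proves (17).

*Step 5: centring.* Let $v$ be the measure of $\{y>1\}$. By (14) and (17), it remains to prove that $h\int_0^v(m\wedge L)Q^2\to0$. We may assume $v>0$. By the Cauchy–Schwarz inequality,
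$$v^2\le\int_0^vm\cdot\int_0^v\frac1m\le\frac{C\mu_n}n,$$
so $hv\to0$. The probability that a leaf of level at most $v$ meets $[1,n]$ is at most $\mu_n+v$. Hence $\mathbb P(D\ne D^v)\to0$.

Add a leaf $z$ of level $u>v$. It changes the leaf of smallest level only at sites of $I_z$ that were uncovered or had level greater than $u$. Every term of $D^v$ that changes thus has an index in $I_z$, has $|s-t|\le m(u)\wedge L$, and changes by at most $CQ(u)^2$. The Poincaré inequality gives
$$\operatorname{Var}D^v\le Cn\int_v^1m(m\wedge L)^2Q^4\le CnL\mu_n .$$
With (16), this shows that $\bar e_n-\mathbb ED^v=o(\sqrt{nL})$.

The comparison of $p_u$ with $p_u/p_v$ made in Step 3 gives $|\mathbb ED_{>v}-\mathbb ED^v|\le Cnv$. Using $\bar e_n\ge\mathbb ED$ and (b), we obtain
$$\bar e_n-\mathbb ED^v\ge\mathbb ED_{\le v}-Cnv\ge cn\int_0^v(m\wedge L)Q^2-Cnv .$$
Division by $\sqrt{nL}$ completes the proof. ∎

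**Proof of Corollary 3.1.** (i) Clearly (4) implies (L). Suppose (4) fails. Then $L^{-1}\int m(m\wedge L)^2Q^4>\epsilon$ for some $\epsilon>0$ along a sequence $L^{(k)}\uparrow\infty$. By monotone convergence, we can choose increasing $n_k\ge kL^{(k)}$ such that the integral in (L), evaluated at $n_k$ and $L^{(k)}$, exceeds $\epsilon$. The bandwidth $L_n=L^{(k)}$ for $n_k\le n<n_{k+1}$ violates (L).

Under (5), take $Q(u)=Cu^{-1/p}$ and $\alpha(k)=\alpha_X(k)$ for $k\ge1$. Then
$$\int m^2Q^4=\sum_{k\ge0}(2k+1)\int_0^{\alpha(k)}Q^4<\infty .$$
This implies (1), and (4) follows by dominated convergence.

(ii) For fixed $k$ and $L_n=\lceil n/k\rceil$, the integrands of $\ell_n$ and $\delta_n(\theta)$ tend to zero and are bounded by $\sqrt k\,mQ^2$. So both quantities tend to zero. Now let $k=k_n\to\infty$ slowly enough. ∎

**Proof of Theorem 3.3.** (i) Write $d=d_n$ and $L=L_d$. By (D2) and the summability of $\psi_k$,
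$$\mathbb E\hat G_n^{c,d}(\nu,\omega)=\frac1{2\pi}\sum_\tau w(\tau/L)\,a(\nu-\omega,\tau)e^{-i\nu\tau}+O(L/d).$$
The first term differs from $P(\nu,\omega)$ by at most $C\sum_{k>\theta L}\psi_k\le C\delta_d(\theta)/h_d$. Since $L/d=h_d^{-2}$, the bias is $o(1/h_d)$.

(ii) The covariances in (15) are non-negative, and $0\le w\le1$. Therefore
$$P-\mathbb E\hat G_n\ge\frac1{2\pi}\sum_{|\tau|>L_n}\mathbb EY_0Y_\tau\ge c\int mQ^2\,\mathbf 1\{m>4L_n\}.$$
Theorem 3.2 with $e_n=P$ gives (L). Theorem 3.1 then forces $h_n(P-\mathbb E\hat G_n)\to0$, and so $\delta_n(4)\to0$. ∎

**Proof of Corollary 3.2.** As in [8], the limits follow from Theorem 3.3. We use continuous mapping and Slutsky's lemma when $P=0$, and the delta method otherwise.

If $P=0$, then $\xi$ is a non-zero Gaussian variable because $v_1>0$, so $|\xi|$ has a continuous law. Let $P\ne0$. By dominated convergence,
$$P(\nu,\omega)=\lim_n\frac1{2\pi n}\,\mathbb E\sum_{s,t=1}^nX_sX_te^{-i\nu s+i\omega t}$$
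at every point. The Cauchy–Schwarz inequality then gives $|P(\nu,-\nu)|\le g_0(\nu)$, and likewise for $\omega$. By Remark 3.1, the variance of $J^P$ is
$$\tfrac12\big(v_1+\operatorname{Re}(\bar P^2v_2)/|P|^2\big)\ge\tfrac12\rho|P|^2>0 .\qquad∎$$

**Proof of Theorem 4.1.** We follow the argument of [11, Chapter 4]. Let $U_n(x)$ be $F_{n,b}^P(x)$ with $|\hat G_n|$ replaced by $|P|$. Corollary 3.2 holds for every sequence $c_n$, so the expectations of the indicators in $U_n(x)$ converge to $J^P(x)$ uniformly in $t$. Two indicators at distance $k\ge b$ have covariance at most $\alpha(k-b+1)$. Hence $\operatorname{Var}U_n(x)=O(b/n)$, and $U_n(x)\to J^P(x)$ in probability.

Since $h_b/h_n\to0$, the shift $h_b(|\hat G_n|-|P|)$ tends to zero in probability. Monotonicity and the continuity of $J^P$ give (i).

If $J^P(x_-)<q<J^P(x_+)$, then $x_-\le c_{n,b}^P(q)\le x_+$ with probability tending to one. Letting $J^P(x_\pm)\to q$ gives (ii). The same proof applies to the magnitude of coherence. ∎

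**Proof of Corollary 5.1.** Put $\chi=\beta(1-4/p)$. Then (1) reads $\beta+\chi>2$, and
$$\kappa_1=\frac{3-\chi}{\beta+1},\qquad\kappa_2=\frac1{\beta+\chi-1}.$$
Let $L=L_n$, $F(k)=k^{1-\chi}(k\wedge L)^2/L$ and $k_*=n^{1/(\beta+1)}$. The substitution $u=k^{-\beta}$ gives
$$\ell_n\asymp\int_1^{k_*}F(k)\frac{dk}k+h_n\int_{k_*}^\infty(k\wedge L)\,k^{-(\beta+\chi)/2}\frac{dk}k .$$
The second term is at most $C\sqrt{F(k_*)}$. The maximum of $F$ on $[1,k_*]$ has exact order $n^s$ for some real $s$, and the first term lies between $cn^s$ and $Cn^s\log n$. Thus (L) is equivalent to $s<0$.

If $\chi>2$, then $F\le\max(L^{-1},L^{2-\chi})$, so $s<0$. If $\chi\le2$, then $F$ increases on $[1,L]$ and $F(L)\ge1$. In this case $s<0$ exactly when $k_*^{3-\chi}/L$ has the order of a negative power of $n$, that is, when $\kappa>\kappa_1$. Part (i) follows from Theorems 3.1 and 3.2.

For every fixed $\theta>0$ we have $\delta_n(\theta)\asymp h_nL^{1-(\beta+\chi)/2}$. This tends to zero exactly when $\kappa>\kappa_2$. If $\chi>2$, then $\kappa_1<\kappa_2$. Part (ii) now follows from Theorem 3.3. ∎

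## References

[1] Bhansali, R.J., Giraitis, L. and Kokoszka, P.S. (2007). Approximations and limit theory for quadratic forms of linear processes. *Stochastic Process. Appl.* **117** 71–95.

[2] Bordenave, C., Gousseau, Y. and Roueff, F. (2006). The dead leaves model: a general tessellation modeling occlusion. *Adv. in Appl. Probab.* **38** 31–46.

[3] Dedecker, J. and Merlevède, F. (2016). A deviation bound for α-dependent sequences with applications to intermittent maps. arXiv:1601.05567.

[4] Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* **30** 63–82.

[5] Dudek, A.E. and Lenart, Ł. (2023). Spectral density estimation for nonstationary data with nonzero mean function. *J. Amer. Statist. Assoc.* **118**.

[6] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press.

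[7] Lee, J. and Subba Rao, S. (2017). A note on general quadratic forms of nonstationary stochastic processes. *Statistics* **51**.

[8] Lenart, Ł. (2011). Asymptotic distributions and subsampling in spectral analysis for almost periodically correlated time series. *Bernoulli* **17** 290–319.

[9] Lenart, Ł. (2016). Generalized resampling scheme with application to spectral density matrix in almost periodically correlated class of time series. *J. Time Series Anal.* **37**.

[10] Liu, W. and Wu, W.B. (2010). Asymptotics of spectral density estimates. *Econometric Theory* **26** 1218–1245.

[11] Politis, D.N., Romano, J.P. and Wolf, M. (1999). *Subsampling.* Springer.

[12] Rio, E. (1997). About the Lindeberg method for strongly mixing sequences. *ESAIM Probab. Statist.* **1** 35–61.

[13] Rio, E. (2017). *Asymptotic Theory of Weakly Dependent Random Processes.* Springer.

[14] Rosenblatt, M. (1984). Asymptotic normality, strong mixing and spectral density estimates. *Ann. Probab.* **12** 1167–1180.

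[15] Shao, X. and Wu, W.B. (2007). Asymptotic spectral theory for nonlinear time series. *Ann. Statist.* **35** 1773–1801.
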